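# A short proof of duality for measured multiplier Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Timmermann's duality and biduality theorem for measured regular multiplier Hopf algebroids. It assumes no results about integrals, and it needs no pentagon equation, flatness or projectivity. We also show that an auxiliary embedding used in the original proof can fail for flat algebroids. Our proof avoids that embedding.

## 1. Introduction

Van Daele [VD98] proved that a regular multiplier Hopf algebra with integrals has a dual of the same kind and is its own bidual. Duals of quantum groupoids that are finite over the base were constructed in [Sch, KS, BS]. Timmermann removed the finiteness assumption in [T14, Theorems 4.2.5, 4.3.1, 4.3.2], assuming flatness. The journal version consists of two papers [T16, T17], which work with local projectivity instead. For weak multiplier Hopf algebras, whose base algebras are separable, a direct proof is given in [VW]; see [TVW] for a comparison.

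The existing proofs of the general theorem first develop a theory of integrals and then obtain the dual structure through pairings. In [T14], tensor powers of the dual algebra $\hat A$ are embedded in linear duals, and diagrams, including a pentagon, are transposed. The present proof has three new steps.

1. **One ideal argument replaces the integration theory.** Let $L$ be $A\cdot\phi$ or $\phi\cdot A$, and let $R$ be $A\cdot\psi$ or $\psi\cdot A$. We show that $L=R\star L=R$ for the convolution product $\star$. This gives at once the equality of the four spaces, closure under the product, idempotency and the modular automorphisms.
2. **The dual canonical maps are defined by explicit inverses.** They are then bijective by construction. All four coassociativity laws reduce to the fact that the left and right actions of $A$ on functionals commute.
3. **A cancellation lemma replaces the embeddings.** No hypothesis on the base modules is needed.

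Several ingredients are borrowed, and all of these are proved again here. Strong invariance, the product formulas and the dual integrals go back to [VD98]. The commutation argument in §3.2 is from [T14]. The effect of the Fourier transform on canonical maps is familiar for quantum groups [VD23], and is used in [T14] to identify ranges.

## 2. Definitions and statement

Algebras are complex, and products of subspaces mean linear spans. We write $\iota$ for the identity, $\Sigma$ for the flip, and $(a\cdot\omega\cdot b)(c)=\omega(bca)$. Juxtaposed maps are composed. Throughout, $a,b,c,d,p,q\in A$, $x\in B$ and $y\in C$. Subscripts follow [T14].

### 2.1. The axioms

**(H1)** $A$ is a non-degenerate idempotent algebra. The subalgebras $B,C\subseteq M(A)$ commute, and $BA=AB=CA=AC=A$. The map $S$ is an anti-automorphism of $A$ whose extension to $M(A)$ interchanges $B$ and $C$.

Define $A\otimes_lA$ by the relation $xa\otimes b=a\otimes S(x)b$, and $A\otimes_rA$ by $aS(y)\otimes b=a\otimes by$.

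**(H2)** $\Delta_B$ is a left action of the algebra $A$ on $A\otimes_lA$, and $\Delta_C$ is a right action on $A\otimes_rA$. There are bijective *canonical maps*, written in Sweedler notation as
$$
\begin{aligned}
T_1&:A\otimes_BA\to A\otimes_lA,& a\otimes b&\mapsto a_{(1)}\otimes a_{(2)}b,\\
T_2&:A\otimes_CA\to A\otimes_rA,& a\otimes b&\mapsto ab^{(1)}\otimes b^{(2)},\\
T_3&:A\otimes_BA\to A\otimes_rA,& a\otimes b&\mapsto b^{(1)}\otimes ab^{(2)},\\
T_4&:A\otimes_CA\to A\otimes_lA,& a\otimes b&\mapsto a_{(1)}b\otimes a_{(2)},
\end{aligned}
$$
such that
$$
\begin{aligned}
\Delta_B(a)(b\otimes c)&=T_1(a\otimes c)(b\otimes1)=T_4(a\otimes b)(1\otimes c),\\
(b\otimes c)\Delta_C(a)&=(1\otimes c)T_2(b\otimes a)=(b\otimes1)T_3(c\otimes a).
\end{aligned}
$$
In [T14] these maps are called $T_\rho,\ {}_\lambda T,\ {}_\rho T\Sigma,\ T_\lambda\Sigma$.

**(H3)** Both comultiplications satisfy $\Delta(xyax'y')=(y\otimes x)\Delta(a)(y'\otimes x')$.

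**(H4)** $U_{12}V_{23}=V_{23}U_{12}$ for $U\in\{T_2,T_4\Sigma\}$ and $V\in\{T_1,T_3\Sigma\}$.

**(H5)** There are counits ${}_B\varepsilon:A\to B$ and $\varepsilon_C:A\to C$ satisfying
$$
\begin{gathered}
{}_B\varepsilon(xS(x')a)=x\,{}_B\varepsilon(a)x',\qquad
{}_B\varepsilon(ab)={}_B\varepsilon(a\,{}_B\varepsilon(b))={}_B\varepsilon(aS({}_B\varepsilon(b))),\\
S({}_B\varepsilon(a_{(1)}))a_{(2)}b=ab={}_B\varepsilon(a_{(2)})a_{(1)}b,\qquad
S(a_{(1)})a_{(2)}b=S(\varepsilon_C(a))b,
\end{gathered}
$$
and the mirror images of these identities. The mirror image reverses products and tensor legs and interchanges $B$ and $C$.

**(N)** $A\otimes_lA$ is non-degenerate as a right module over $A\otimes1$ and over $1\otimes A$. The same holds for $A\otimes_rA$ as a left module.

These axioms describe a regular multiplier Hopf algebroid $\mathcal A$ [TVD, Theorem 5.6]. Condition (N) says that the comultiplications determine the canonical maps. It is an axiom in [TVD]. In [T14] it is not listed, but it is presupposed when the canonical maps are defined. It gives the rules that the notation suggests, such as $T_4(ab\otimes cd)=\Delta_B(a)T_4(b\otimes c)(d\otimes1)$.

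We use the following basic facts from [TVD]. None involves integrals.

- There are regular multiplier Hopf algebroids $\mathcal A^{\rm op}$ and $\mathcal A^{\rm co}$, both with antipode $S^{-1}$. The first reverses products and interchanges $\Delta_B$ and $\Delta_C$. The second flips the comultiplications and interchanges the base algebras. The mirror image is $\mathcal A^{\rm op,co}$.
- $S$ is an isomorphism $\mathcal A\to\mathcal A^{\rm op,co}$ that respects counits. In particular, $\tilde ST_2=T_1\tilde S$ for $\tilde S=\Sigma(S\otimes S)$.
- The antipode satisfies
$$T_2(S\otimes\iota)T_4(a\otimes b)=S(b)\otimes a.\tag{1}$$
- A $*$-structure is an involution that is a conjugate-linear isomorphism $\mathcal A\to\mathcal A^{\rm op}$. It satisfies $S(S(a)^*)=a^*$.

### 2.2. Integrals

A functional $\theta$ on an algebra is *faithful* if the form $\theta(ab)$ is non-degenerate. A *modular automorphism* $\sigma^\theta$ satisfies $\theta(ab)=\theta(b\sigma^\theta(a))$.

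A *base weight* is a pair of faithful functionals $\mu_B,\mu_C$ on $B,C$ such that
$$\mu_BS=\mu_C,\qquad \mu_CS=\mu_B,\qquad \varepsilon:=\mu_B\,{}_B\varepsilon=\mu_C\,\varepsilon_C .$$
A functional $\omega$ on $A$ is *adapted* if, for $D=B$ and $D=C$, there are maps ${}_D\omega,\omega_D:A\to D$ with
$$\omega(za)=\mu_D(z\,{}_D\omega(a)),\qquad \omega(az)=\mu_D(\omega_D(a)z)\qquad(z\in D).$$
These maps are unique, and they are left and right $D$-linear respectively. Define slices by
$$
\begin{aligned}
&\text{on }A\otimes_lA:&(\omega\otimes\iota)(a\otimes b)&=S({}_B\omega(a))b,&(\iota\otimes\omega)(a\otimes b)&=S^{-1}({}_C\omega(b))a,\\
&\text{on }A\otimes_rA:&(\omega\otimes\iota)(a\otimes b)&=bS^{-1}(\omega_B(a)),&(\iota\otimes\omega)(a\otimes b)&=aS(\omega_C(b)).
\end{aligned}
$$
Since $\mu$ is $S$-invariant, $\upsilon(\iota\otimes\omega)=\omega(\upsilon\otimes\iota)$ on both spaces. We denote this functional by $\langle\upsilon\otimes\omega,-\rangle$. On $A\otimes_DA$ we put
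$$\langle\upsilon\otimes\omega,a\otimes b\rangle=\upsilon(a\,{}_D\omega(b))=\omega(\upsilon_D(a)b).$$
By (H5), $\varepsilon$ is adapted, with ${}_C\varepsilon=S\,{}_B\varepsilon$ and $\varepsilon_B=S\varepsilon_C$. The counit laws say that $(\varepsilon\otimes\iota)T_1$, $(\iota\otimes\varepsilon)T_2$, $(\varepsilon\otimes\iota)T_3$ and $(\iota\otimes\varepsilon)T_4$ are all multiplication.

A *left integral* is an adapted $\phi$ with $\Phi:={}_C\phi=\phi_C$ and
$$(\iota\otimes\phi)T_4(a\otimes b)=\Phi(a)b,\qquad(\iota\otimes\phi)T_2(a\otimes b)=a\Phi(b).\tag{2}$$
(Either identity forces $C$-bilinearity, and the two are then equivalent by (1).) It is *full* if ${}_B\phi$ and $\phi_B$ are onto. A *right integral* $\psi$, with $\Psi:={}_B\psi=\psi_B$, is a left integral of $\mathcal A^{\rm co}$.

We call $(\mathcal A,\mu,\phi,\psi)$ *measured* if $\phi$ and $\psi$ are full and faithful. From now on, "integral" means full and faithful integral. Since $S$ is an isomorphism onto the mirror image, $\phi S^{\pm1}$ are right integrals and $\psi S^{\pm1}$ are left integrals. All hypotheses are invariant under op and co, where co interchanges $\phi$ and $\psi$. "By symmetry" refers to these two operations.

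### 2.3. The theorem

**Theorem.** Let $(\mathcal A,\mu,\phi,\psi)$ be a measured regular multiplier Hopf algebroid.

**(a) Dual algebra.** The space $\hat A:=A\cdot\phi=\phi\cdot A=A\cdot\psi=\psi\cdot A$ is a non-degenerate idempotent algebra under the convolution product (8). The formulas
$$\beta(y)\omega=y\cdot\omega,\quad \omega\beta(y)=S^{-1}(y)\cdot\omega,\quad \gamma(x)\omega=\omega\cdot S^{-1}(x),\quad \omega\gamma(x)=\omega\cdot x\tag{3}$$
embed $C$ and $B$ in $M(\hat A)$. Put $\hat B=\beta(C)$ and $\hat C=\gamma(B)$.

**(b) Dual comultiplications.** There are unique comultiplications on $\hat A$ with canonical maps satisfying
$$\langle\hat T_iw,t\rangle=\langle w,T_jt\rangle\quad\text{for }(i,j)=(1,2),(2,1),(3,3),(4,4).\tag{4}$$
With the canonical maps (14), they satisfy (H1)–(H5), where
$$\hat S(\omega)=\omega S,\qquad {}_{\hat B}\hat\varepsilon(a\cdot\phi)=\beta\Phi(a),\qquad \hat\varepsilon_{\hat C}(\psi\cdot a)=\gamma\Psi(a).$$

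**(c) Dual integrals.** The dual is measured, with $\hat\mu_{\hat B}\beta=\mu_C$, $\hat\mu_{\hat C}\gamma=\mu_B$ and $\hat\phi(\psi\cdot a)=\varepsilon(a)=\hat\psi(a\cdot\phi)$. Moreover,
$$
\begin{aligned}
\hat\psi\big(\omega\star(S(a)\cdot\phi)\big)&=\omega(a)=\hat\psi\big((S^{-1}(a)\cdot\phi S)\star\omega\big),\\
\hat\phi\big((\psi\cdot S(a))\star\omega\big)&=\omega(a)=\hat\phi\big(\omega\star(\psi S\cdot S^{-1}(a))\big).
\end{aligned}\tag{5}
$$
The modular automorphisms exist and satisfy
$$
\begin{aligned}
\sigma^{\hat\psi}(a\cdot\phi S)&=S^2(a)\cdot\phi,&\sigma^{\hat\psi}\gamma&=\gamma(\sigma^\phi)^{-1},\\
\sigma^{\hat\phi}(\psi\cdot a)&=\psi S\cdot S^{-2}(a),&\sigma^{\hat\phi}\beta&=\beta(\sigma^\psi)^{-1}.
\end{aligned}
$$

**(d) Involutions.** If $\mathcal A$ has a $*$-structure with $\mu,\phi,\psi$ positive, then so does the dual, with $\omega^*(a)=\overline{\omega(S(a)^*)}$. Furthermore,
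$$\hat\psi\big((a\cdot\phi)^*\star(a\cdot\phi)\big)=\phi(a^*a),\qquad \hat\phi\big((\psi\cdot a)\star(\psi\cdot a)^*\big)=\psi(aa^*).$$

**(e) Biduality.** The same formulas define a bidual. Evaluation $a\mapsto a^\vee$ is an isomorphism of $(\mathcal A,\mu,\phi,\psi)$ onto it, and a $*$-isomorphism in case (d).

**(f) Base modules.** If $A$ is flat as a left and right module over $B$ and $C$, the same holds for the dual. The dual satisfies (N) exactly when the pairings embed its four tensor squares in the linear duals of those of $A$. If $\mathcal A$ is locally projective, the dual is locally projective and satisfies (N).

Here *locally projective* has the meaning of [T17]. For $D=B,C$, multiplication $D\otimes_DD\to D$ is bijective, and every finite subset of the left or right $D$-module $A$ is fixed pointwise by a finite sum of module maps $A\to D\to A$.

**Comparison with [T14].** For flat $\mathcal A$, the dual thus satisfies every axiom listed in [T14], and we obtain its three duality theorems, with two corrections.

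- The diagrams expressing (4) are drawn there with injective vertical arrows, following [T14, Lemma 4.2.2]. Section 7 shows that flatness does not imply this injectivity, or equivalently (N) for the dual. Parts (a)–(e) hold without it.
- The printed formula for $\sigma^{\hat\psi}$ in [T14, Theorem 4.3.1] interchanges $\phi$ and $\phi S$. Its proof gives the formula above.

## 3. The dual algebra

### 3.1. The base weight

Apply ${}_B\phi$ to $ab={}_B\varepsilon(a_{(2)})a_{(1)}b$. Since ${}_B\phi$ is onto and ${}_B\varepsilon(A)$ is an ideal, ${}_B\varepsilon$ is onto. By symmetry, so is $\varepsilon_C$. Now (H5) gives $\varepsilon(ax)=\varepsilon(aS(x))$, that is,
$$\mu_C(S^{-1}(x)\varepsilon_C(a))=\mu_C(\varepsilon_C(a)S(x)).$$
Hence
$$\mu_C(yy')=\mu_C(y'S^2(y)).\tag{6}$$
For adapted $\omega$ it follows that
$$\phi\cdot y=S^2(y)\cdot\phi,\qquad {}_C(\omega\cdot y)(a)={}_C\omega(a)S^2(y),\qquad (y\cdot\omega)_C(a)=S^{-2}(y)\omega_C(a).\tag{7}$$

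### 3.2. Convolution

Let $\mathcal E$ be the set of functionals $c\cdot\theta$ and $\theta\cdot c$ with $\theta$ adapted. It separates the points of $A$ and is stable under composition with $S^{\pm1}$. Define operators on $A$ by
$$
\begin{aligned}
\rho(c\cdot\theta)a&=(\iota\otimes\theta)T_1(a\otimes c),&\lambda(c\cdot\theta)a&=(\theta\otimes\iota)T_4(a\otimes c),\\
\rho(\theta\cdot c)a&=(\iota\otimes\theta)T_3(c\otimes a),&\lambda(\theta\cdot c)a&=(\theta\otimes\iota)T_2(c\otimes a).
\end{aligned}
$$
By (H3), each $\rho(\omega)$ is $C$-bilinear. The counit laws give $\varepsilon\rho(\omega)=\omega=\varepsilon\lambda(\omega)$. Slicing the outer legs of (H4) shows that every $\lambda(\upsilon)$ commutes with every $\rho(\omega)$. We can therefore define
$$\upsilon\star\omega:=\upsilon\rho(\omega)=\varepsilon\lambda(\upsilon)\rho(\omega)=\omega\lambda(\upsilon).\tag{8}$$
Since $\mathcal E$ separates points, (8) also shows that $\rho(\omega)$ and $\lambda(\omega)$ depend only on the functional $\omega$, and not on its presentation.

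**Lemma 1.** We have
$$\rho(\phi\cdot a)b=S\big(\rho(b\cdot\phi)a\big),\tag{9}$$
$$\rho(q_{(2)}\cdot\phi)(b)\,q_{(1)}p=\Phi(bq)p.\tag{10}$$

*Proof.* By (1),
$$(S(c)\otimes1)\,T_2(S\otimes\iota)T_1(a\otimes b)=T_2(S\otimes\iota)\big(T_4(a\otimes c)(1\otimes b)\big)=(S(c)\otimes a)\Delta_C(b).$$
So $T_2(S\otimes\iota)T_1=T_3$ by (N). By (2), $(\iota\otimes\phi)T_2(S\otimes\iota)=S(\iota\otimes\phi)$ on $A\otimes_lA$. Together these give (9).

The left side of (10) is $(\iota\otimes\phi)(\Delta_B(b)T_4(q\otimes p))=(\iota\otimes\phi)T_4(bq\otimes p)$. Now apply (2). ∎

For $\upsilon\in\mathcal E$, equations (8) and (9) give
$$(\upsilon\star(b\cdot\phi))(a)=\upsilon S^{-1}(\rho(\phi\cdot a)b)=\phi\big(a\,\lambda(\upsilon S^{-1})(b)\big).$$
This is the first of the following formulas, and the others follow by symmetry:
$$
\begin{aligned}
\upsilon\star(b\cdot\phi)&=\lambda(\upsilon S^{-1})(b)\cdot\phi,&\upsilon\star(\phi\cdot b)&=\phi\cdot\lambda(\upsilon S)(b),\\
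(b\cdot\psi)\star\upsilon&=\rho(\upsilon S)(b)\cdot\psi,&(\psi\cdot b)\star\upsilon&=\psi\cdot\rho(\upsilon S^{-1})(b).
\end{aligned}\tag{11}
$$

### 3.3. Proof of (a)

Let $L\in\{A\cdot\phi,\phi\cdot A\}$ and $R\in\{A\cdot\psi,\psi\cdot A\}$. The space $RS^{\pm1}$ is $A\cdot\theta$ or $\theta\cdot A$ for the left integral $\theta=\psi S^{\pm1}$. Since $T_4$ is onto and $\theta$ is full,
$$\lambda(A\cdot\theta)A=S({}_B\theta(A))A=A.$$
By op, also $\lambda(\theta\cdot A)A=A$. The first row of (11) therefore gives $R\star L=L$. By co, $R\star L=R$. Hence
$$L=R\star L=R.$$

So the four spaces coincide, $\hat A$ does not depend on the choice of integrals, and $\hat A\star\hat A=\hat A$. Its elements are adapted, because $a\cdot\phi$ has the two left-hand maps and $\phi\cdot a$ has the two right-hand maps. For each integral $\theta$, the relation $\theta\cdot a=\sigma^\theta(a)\cdot\theta$ defines a modular automorphism.

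The product is associative because
$$(\upsilon\star\kappa)\star\omega=\kappa\lambda(\upsilon)\rho(\omega)=\kappa\rho(\omega)\lambda(\upsilon)=\upsilon\star(\kappa\star\omega).$$
It is non-degenerate because $\lambda(\hat A)A=A=\rho(\hat A)A$.

Write $\omega\in\hat A$ in the forms $c\cdot\phi$ and $\phi\cdot c'$. Then (H2) gives
$$\rho(\omega)(a)b=(\iota\otimes\omega)T_4(a\otimes b),\qquad a\rho(\omega)(b)=(\iota\otimes\omega)T_2(a\otimes b).\tag{12}$$
The element $\rho(q\cdot\phi)(a)p=(\iota\otimes\phi)(\Delta_B(a)(p\otimes q))$ depends only on $a$ and on $p\otimes q\in A\otimes_lA$. This fact and its op version give
$$\rho(\beta(y)\omega)(a)=\rho(\omega)(a)S^{-1}(y),\qquad \rho(\gamma(x)\omega)(a)=x\rho(\omega)(a).\tag{13}$$
By (13), the formulas (3) define multipliers. It is clear from (3) that $\beta$ and $\gamma$ are homomorphisms with commuting images.

The bijections $a\mapsto a\cdot\phi$ and $a\mapsto\phi\cdot a$ identify the four base modules $A$ with the four base modules $\hat A$, up to twisting by $S$. So the latter are faithful and idempotent, and they inherit flatness and local projectivity. This proves (a). ∎

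Since $S$ is an isomorphism onto the mirror image, $\hat S(\omega)=\omega S$ is an anti-automorphism of $\hat A$. From (3) we get $\hat S\beta=\gamma S^{-1}$ and $\hat S\gamma=\beta S^{-1}$. Thus (H1) holds, and $\hat\mu$ is $\hat S$-invariant.

Passing to $\mathcal A^{\rm op}$ preserves $\star$ and replaces $(\beta,\gamma)$ by $(\gamma S,\beta S)$. Passing to $\mathcal A^{\rm co}$ reverses $\star$ and replaces $(\beta,\gamma)$ by $(\beta S,\gamma S)$. So op acts on the dual as co, and co acts as op. We may therefore use symmetry on the dual as well.

## 4. The dual comultiplications

### 4.1. Canonical maps and coassociativity

By (3), the four tensor squares of $\hat A$ have the relations
$$
\begin{aligned}
\otimes_{\hat B}:&\quad x\cdot\upsilon\otimes\omega=\upsilon\otimes S(x)\cdot\omega,&\qquad \otimes_l:&\quad S^2(y)\cdot\upsilon\otimes\omega=\upsilon\otimes\omega\cdot y,\\
\otimes_{\hat C}:&\quad \upsilon\cdot S(y)\otimes\omega=\upsilon\otimes\omega\cdot y,&\otimes_r:&\quad S^{-2}(x)\cdot\upsilon\otimes\omega=\upsilon\otimes\omega\cdot x.
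\end{aligned}
$$
By (7) and symmetry, the squares $\otimes_{\hat B},\otimes_{\hat C},\otimes_l,\otimes_r$ of $\hat A$ pair with the squares $\otimes_r,\otimes_l,\otimes_C,\otimes_B$ of $A$, respectively.

We define the dual canonical maps by the following formulas, in which $\theta$ is any integral or any element of $\hat A$:
$$
\begin{aligned}
\hat T_1^{-1}(p\cdot\theta\otimes q\cdot\phi)&=q_{(1)}p\cdot\theta\otimes q_{(2)}\cdot\phi,\\
(\hat T_3\Sigma)^{-1}(p\cdot\theta\otimes q\cdot\psi)&=q_{(2)}p\cdot\theta\otimes q_{(1)}\cdot\psi,\\
(\hat T_4\Sigma)^{-1}(\phi\cdot q\otimes\theta\cdot p)&=\phi\cdot q^{(2)}\otimes\theta\cdot pq^{(1)},\\
\hat T_2^{-1}(\psi\cdot q\otimes\theta\cdot p)&=\psi\cdot q^{(1)}\otimes\theta\cdot pq^{(2)}.
\end{aligned}\tag{14}
$$
By symmetry, it suffices to justify the first. Put $X=\hat A\otimes_l\hat A$. The relations above and (7) give isomorphisms
$$
\begin{aligned}
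J:A\otimes_CA&\to X,& q\otimes p&\mapsto p\cdot\psi\otimes q\cdot\phi,\\
A\otimes_lA&\to\hat A\otimes_{\hat B}\hat A,& p\otimes q&\mapsto p\cdot\psi\otimes q\cdot\phi.
\end{aligned}
$$
Transporting $T_4$ along them gives a bijection $\hat T_1^{-1}$ that satisfies the formula for $\theta=\psi$. Replacing $p$ by $pc$ gives the formula for all $\theta\in\hat A$. Since $A=A^2$, it then holds for every integral.

By (12) and (10),
$$\langle\hat T_1^{-1}J(q\otimes p),T_2(a\otimes b)\rangle=\psi\big(a\rho(q_{(2)}\cdot\phi)(b)q_{(1)}p\big)=\psi(a\Phi(bq)p)=\langle J(q\otimes p),a\otimes b\rangle .$$
With symmetry, this proves (4). In particular,
$$\langle\hat T_1(\upsilon\otimes\omega),a\otimes b\rangle=\upsilon(a\rho(\omega)(b)),\qquad \langle\hat T_4(\upsilon\otimes\omega),a\otimes b\rangle=\upsilon(\rho(\omega)(a)b).\tag{15}$$

**Proof of (H4).** In the triple tensor products involved, legs 1 and 2 are balanced through the right dot action on the middle leg. Legs 2 and 3 are balanced through the left dot action on the middle leg. By (14), $V^{-1}$ commutes with the former action and $U^{-1}$ with the latter. So $V_{23}^{-1}$ and $U_{12}^{-1}$ are well-defined bijections.

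For $U=\hat T_2$, $V=\hat T_1$ and $\theta\in\hat A$, both orders of composition give
$$\psi\cdot b\ \otimes\ p\cdot\theta\cdot a\ \otimes\ q\cdot\phi\ \longmapsto\ \psi\cdot b^{(1)}\ \otimes\ q_{(1)}p\cdot\theta\cdot ab^{(2)}\ \otimes\ q_{(2)}\cdot\phi ,$$
and such tensors span. In the other three cases, too, $V^{-1}$ changes only $p,q$ and $U^{-1}$ changes only $a,b$. So they commute. ∎

### 4.2. Cancellation, and proof of (f)

Let $K\subseteq X$ be the space of elements that pair to zero with $A\otimes_CA$. Since $\rho(\omega)$ is $C$-bilinear, every $w\in X$ satisfies
$$\langle w(\omega\otimes1),a\otimes b\rangle=\langle w,\rho(\omega)a\otimes b\rangle,\qquad \langle w(1\otimes\omega),a\otimes b\rangle=\langle w,a\otimes\rho(\omega)b\rangle.\tag{16}$$

**Lemma 2.** For $w\in X$, the conditions $w\in K$, $w(\hat A\otimes1)=0$ and $w(1\otimes\hat A)=0$ are equivalent.

*Proof.* By op, it suffices to compare the first two. The second implies the first by (16), since $\rho(\hat A)A=A$.

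Conversely, let $w=J(\sum q_i\otimes p_i)\in K$. By faithfulness of $\psi$, this means that $\sum\Phi(bq_i)p_i=0$ for all $b$. Then $\sum\Phi(bq_i)\Phi(p_ic)=0$ for all $b,c$. By faithfulness of $\phi$,
$$\sum q_i\Phi(p_ic)=0\quad\text{for all }c.\tag{17}$$
By (10) and surjectivity of $T_4$, each map $p\mapsto\rho(\omega S)(p)d$ is a finite sum of maps $p\mapsto\Phi(pc)d'$. So (17) gives $\sum q_i\otimes\rho(\omega S)(p_i)d=0$ in $A\otimes_CA$.

Apply $T_4$ and cancel $d$ by (N). This gives $\sum q_i\otimes\rho(\omega S)(p_i)=0$. By (11), the image of this tensor under $J$ is $w(\omega\otimes1)$. ∎

Lemma 2, its co version and (4) give the equivalence in (f). It remains to show that $K=0$ when $\mathcal A$ is locally projective.

Let $f,g:A\to C$ be right and left $C$-linear, respectively. Applying $f$ to (17) gives $\Phi(\sum f(q_i)p_ic)=0$ for all $c$. So $\sum f(q_i)p_i=0$, and hence $\sum f(q_i)\otimes g(p_i)=0$ in $C\otimes_CC\cong C$. Local projectivity now gives $\sum q_i\otimes p_i=0$. This proves (f). ∎

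### 4.3. The comultiplications

Call a linear map $f:\hat A\to X$ *right linear* if $f(\omega\star\kappa)=f(\omega)(\kappa\otimes1)$. Since $\hat A$ is idempotent, Lemma 2 has the following consequence.

> **(C)** Two right linear maps that agree modulo $K$ are equal.

We claim that the following defines an operator on $X$:
$$\hat\Delta(\upsilon)(\omega\otimes\omega'):=\hat T_1(\upsilon\otimes\omega')(\omega\otimes1)=\hat T_4(\upsilon\otimes\omega)(1\otimes\omega').\tag{18}$$
By (15) and (16), both expressions pair with $a\otimes b$ to give
$$\upsilon\big(\rho(\omega)(a)\,\rho(\omega')(b)\big).\tag{19}$$
The first expression is right linear in $\omega$. So is the second, by Lemma 2, because $\hat T_4(\upsilon\otimes\omega\star\kappa)$ and $\hat T_4(\upsilon\otimes\omega)(\kappa\otimes1)$ agree modulo $K$. Thus the two expressions are equal by (C). By (13), the value (19) respects the defining relation of $X$. By (C), so does (18). This proves the claim.

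**Uniqueness.** Condition (4) determines $\hat T_1$ modulo $K$. By Lemma 2, it therefore determines $\hat\Delta$.

**Proof of (H3).** Apply each of the operators
$$\hat\Delta\big(\beta(y)\gamma(x)\upsilon\beta(y')\gamma(x')\big),\qquad(\gamma(x)\otimes\beta(y))\,\hat\Delta(\upsilon)\,(\gamma(x')\otimes\beta(y'))$$
to $\omega\otimes\omega'$ and pair with $a\otimes b$. By (3), (13) and (19), both give
$$\upsilon\big(x'S^{-1}(x)\,\rho(\omega)(a)\rho(\omega')(b)\,yS^{-1}(y')\big).$$
So the operators are equal by (C).

**Multiplicativity.** Fix $\upsilon=c\cdot\phi$ and $b\in A$. Write $T_4(b\otimes c)=\sum c_j\otimes b_j$ and $\lambda_j=\lambda(c_j\cdot\phi)$. Multiplicativity of $\Delta_B$ gives
$$\sum\lambda_j(a)b_j=(\phi\otimes\iota)\big(\Delta_B(a)T_4(b\otimes c)\big)=\lambda(\upsilon)(ab).$$
By (12), $\rho(\omega')(b)c=\sum S^{-1}(y_j)c_j$, where $y_j={}_C\omega'(b_j)$. By (13) and (8), the value (19) therefore equals
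$$\sum(c_j\cdot\phi)\big(\rho(\beta(y_j)\omega)a\big)=\sum\omega(\lambda_j(a)y_j).$$
In other words, $\langle\hat\Delta(\upsilon)w,a\otimes b\rangle=\sum\langle w,\lambda_j(a)\otimes b_j\rangle$ for all $w\in X$. Since $\lambda_j$ commutes with $\rho(\omega)$,
$$
\begin{aligned}
\langle\hat\Delta(\upsilon)\hat T_4(\upsilon'\otimes\omega),a\otimes b\rangle
&=\sum\upsilon'\big(\lambda_j(\rho(\omega)a)\,b_j\big)\\
&=(\upsilon\star\upsilon')\big(\rho(\omega)(a)b\big)
=\langle\hat T_4(\upsilon\star\upsilon'\otimes\omega),a\otimes b\rangle .
\end{aligned}
$$
Multiplying by $1\otimes\omega'$ and using Lemma 2, we obtain $\hat\Delta(\upsilon)\hat\Delta(\upsilon')=\hat\Delta(\upsilon\star\upsilon')$.

Put $\hat\Delta_{\hat B}=\hat\Delta$, and define $\hat\Delta_{\hat C}$ by co. We have now proved (H1)–(H4) and uniqueness.

## 5. Counits, antipode and integrals

One slice formula yields the counit law, the invariance of the integrals and the product of the bidual.

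Let $f$ be a functional on $\hat A$ for which ${}_{\hat B}f$ exists, and write ${}_{\hat B}f=\beta F$. On $X$ we have $(f\otimes\iota)(\upsilon\otimes\omega)=\omega\cdot S^{-2}(F(\upsilon))$. By (6), its value at $b$ is
$$\mu_C({}_C\omega(b)F(\upsilon))=f\big(\langle\upsilon\otimes\omega,-\otimes b\rangle\big).$$
So (15) gives
$$\big((f\otimes\iota)\hat T_1(\upsilon\otimes\omega)\big)(b)=f\big(\rho(\omega)(b)\cdot\upsilon\big).\tag{20}$$

### 5.1. Proof of (H5)

Define $\hat\varepsilon(a\cdot\phi)=\phi(a)$. Then $\hat\varepsilon(a\cdot\theta)=\theta(a)$ for $\theta\in\hat A$. Consequently $\hat\varepsilon(b\cdot\phi\cdot a)=(\phi\cdot a)(b)=(b\cdot\phi)(a)$. Thus
$$\hat\varepsilon(a\cdot\theta)=\theta(a)=\hat\varepsilon(\theta\cdot a)\tag{21}$$
for all $\theta\in\hat A$. Since $A=A^2$, this also holds for every integral $\theta$. In particular, op and co do not change $\hat\varepsilon$.

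By (3) and (7),
$$\beta(y)(a\cdot\phi)=ya\cdot\phi,\qquad\gamma(x)(a\cdot\phi)=aS(x)\cdot\phi.\tag{22}$$
Applying $\hat\varepsilon$ gives ${}_{\hat B}\hat\varepsilon(a\cdot\phi)=\beta\Phi(a)$ and ${}_{\hat C}\hat\varepsilon=\hat S\,{}_{\hat B}\hat\varepsilon$. This is the module property of the left counit. By symmetry,
$$\hat\varepsilon_{\hat C}(\psi\cdot a)=\gamma\Psi(a),\qquad \hat\varepsilon_{\hat B}(a\cdot\psi)=\beta S\Psi(a),\qquad \hat\varepsilon_{\hat B}=\hat S\hat\varepsilon_{\hat C}.$$
For $f=\hat\varepsilon$, the right side of (20) is $(\upsilon\star\omega)(b)$. This is the counit law.

For multiplicativity, it suffices to treat the sums $\sum\upsilon\otimes\omega=q_{(1)}p\cdot\phi\otimes q_{(2)}\cdot\phi$, which span $\hat A\otimes_{\hat B}\hat A$. By (10) and (2),
$$\sum\upsilon\star\omega=q\Phi(p)\cdot\phi,\qquad\sum\upsilon\,{}_{\hat B}\hat\varepsilon(\omega)=\Phi(q)p\cdot\phi .$$
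Both have left counit $\beta(\Phi(q)\Phi(p))$.

Finally, (11) gives
$$\hat S(p\cdot\psi)\star(q\cdot\phi)=S(\Psi(q_{(1)}p))q_{(2)}\cdot\phi=\hat\varepsilon_{\hat B}(q_{(1)}p\cdot\psi)\,(q_{(2)}\cdot\phi).$$
By (14), this is the antipode law.

The remaining identities of (H5) follow by symmetry, and (b) is proved. Both counits come from the single functional $\hat\varepsilon$, so $\hat\mu$ is a base weight. ∎

### 5.2. Proof of (c)

By (11),
$$\hat\psi(\omega\star(b\cdot\phi))=\varepsilon\lambda(\omega S^{-1})(b)=\omega(S^{-1}(b)).$$
For $\omega=a\cdot\phi S$, this equals $(b\cdot\phi)(S(a))$. That proves the first row of (5). It shows that $\hat\psi$ is faithful and gives the formula for $\sigma^{\hat\psi}$ on $\hat A$.

By (11) for the right integral $\phi S$, we have $(a\cdot\phi S)\star\omega=a'\cdot\phi S$ with $a'=\rho(\omega S)a$. Such elements $a'$ span $A$, and $\varepsilon(a')=\omega(S(a))$. Comparing with (5) gives
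$$\hat\psi(a\cdot\phi S)=\varepsilon(a).\tag{23}$$

From (3), (22) and (H5) we get
$$\hat\psi\big(\beta(y)(a\cdot\phi)\beta(y')\big)=\mu_C(y\,{}_C\varepsilon(a)y'),\qquad \hat\psi\big(\gamma(x)(a\cdot\phi)\big)=\mu_B\big(xS^{-1}(\varepsilon_C(a))\big).$$
So ${}_{\hat B}\hat\psi=\hat\psi_{\hat B}$ sends $a\cdot\phi$ to $\beta({}_C\varepsilon(a))$, and ${}_{\hat C}\hat\psi$ exists and is onto. For $f=\hat\psi$ and $\upsilon=a\cdot\phi$, the right side of (20) is
$$\varepsilon(\rho(\omega)(b)a)=\varepsilon\big(\rho(\omega)(b)\,{}_C\varepsilon(a)\big)=\omega(b\,{}_C\varepsilon(a))=\big({}_{\hat B}\hat\psi(\upsilon)\,\omega\big)(b).$$
This is right invariance for $\hat\Delta_{\hat B}$.

By (23), replacing $(\mathcal A,\phi)$ by $(\mathcal A^{\rm co},\phi S)$ does not change $\hat\psi$. Also, (20) uses only (4), which does not involve the choice of integrals. So the same computation shows that $\hat\psi_{\hat C}$ exists and is onto, and it gives right invariance for $\hat\Delta_{\hat C}$. Thus $\hat\psi$ is a full and faithful right integral. The statements about $\hat\phi$ are the mirror images.

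It remains to compute the modular automorphisms on the base algebras. Put $\sigma=\sigma^\psi$ and $z=\sigma^{-1}(y)\in M(A)$, so that $\beta(y)(\psi\cdot a)=\psi\cdot za$. Since $\beta(y)$ is a multiplier, (11) gives $\rho(\omega)(za)=z\rho(\omega)(a)$. Then (10) gives $\Phi(za)=z\Phi(a)$.

Since $A\cdot\phi=A\cdot\psi$, we have $\Phi(A)={}_C\psi(A)=C$. Hence
$$C=\Phi(\sigma^{-1}(C)A)=\sigma^{-1}(C)C,$$
and by op, $C=C\sigma(C)$. Applying $\sigma$ to the displayed equation yields $\sigma(C)=C\sigma(C)=C$. So $z\in C$, and (5) gives
$$\hat\phi\big(\beta(y)(\psi\cdot a)\star\omega\big)=\omega(S^{-1}(za))=\hat\phi\big((\psi\cdot a)\star\omega\beta(z)\big).$$
Thus $\sigma^{\hat\phi}(\beta(y))=\beta(z)$. The formula for $\sigma^{\hat\psi}\gamma$ follows from the mirror image. ∎

### 5.3. Proof of (d)

Positive functionals on idempotent $*$-algebras are self-adjoint, by polarisation. So $a\mapsto S(a)^*$ is an involutive conjugate-linear isomorphism $\mathcal A\to\mathcal A^{\rm co}$ that respects the base weight.

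By the uniqueness in (b), the dual comultiplications do not depend on the choice of integrals. The transpose $\omega\mapsto\omega^*$ is therefore an involutive conjugate-linear isomorphism of $\hat{\mathcal A}$ with $\hat{\mathcal A}^{\rm op}$, that is, a $*$-structure.

From (3), $\beta(y)^*=\beta(y^*)$ and $\gamma(x)^*=\gamma(x^*)$, so $\hat\mu$ is positive. By (5),
$$\hat\psi\big((a\cdot\phi)^*\star(a\cdot\phi)\big)=(a\cdot\phi)^*(S^{-1}(a))=\phi(a^*a).$$
The formula for $\hat\phi$ is the mirror image. ∎

## 6. Biduality

**The space and the integrals.** Equation (5) says that
$$a^\vee=(S(a)\cdot\phi)\cdot\hat\psi=\hat\psi\cdot(S^{-1}(a)\cdot\phi S)=\hat\phi\cdot(\psi\cdot S(a))=(\psi S\cdot S^{-1}(a))\cdot\hat\phi.\tag{24}$$
So $a\mapsto a^\vee$ is a bijection onto each of the four spaces that define the bidual. By (21), the integrals of the bidual take the values
$$\hat{\hat\phi}(a^\vee)=\hat\varepsilon(S^{-1}(a)\cdot\phi S)=\phi(a),\qquad \hat{\hat\psi}(a^\vee)=\hat\varepsilon(\psi S\cdot S^{-1}(a))=\psi(a).$$

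**The product.** By (18), the left convolution operators of the dual satisfy $\hat\lambda(f)(\upsilon)\star\omega=(f\otimes\iota)\hat T_1(\upsilon\otimes\omega)$. For $f=a^\vee$, equation (20) gives $\hat\lambda(a^\vee)\upsilon=\upsilon\cdot a$. Hence
$$a^\vee\star b^\vee=b^\vee\hat\lambda(a^\vee)=(ab)^\vee .$$

**The base algebras, antipode and involution.** By (3),
$$\gamma(x)\cdot a^\vee=(xa)^\vee,\quad \beta S(x)\cdot a^\vee=(ax)^\vee,\quad a^\vee\cdot\gamma S(y)=(ya)^\vee,\quad a^\vee\cdot\beta(y)=(ay)^\vee .$$
So the base algebras and base weight of the bidual are $B$, $C$ and $\mu$. Clearly $a^\vee\hat S=S(a)^\vee$. In case (d), $(a^\vee)^*(\omega)=\omega(S(S(a)^*))=\omega(a^*)$.

**The canonical maps.** Identify $A$ with the bidual. Fix $a$ and put
$$G(\omega\otimes\upsilon)=\omega\cdot a^\vee\otimes\upsilon\cdot\hat\phi .$$
The first formula of (14), applied to the dual with $\theta=a^\vee$, reads $\hat{\hat T}_1G=G(\hat T_4\Sigma)^{-1}$. We check that $T_1$ satisfies this defining equation.

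Let $P=\rho(a\cdot\phi)$. Since $\omega\cdot a^\vee=(\rho(\omega)a)^\vee$, equations (9) and (24) give
$$G(\phi\cdot q\otimes\psi S\cdot p)=\tilde S(p\otimes Pq).$$
Slicing the third leg of (H4) gives $(\iota\otimes P)T_2=T_2(\iota\otimes P)$. So by (14),
$$G(\hat T_4\Sigma)^{-1}(\phi\cdot q\otimes\psi S\cdot p)=\tilde S(\iota\otimes P)T_2(p\otimes q)=\tilde ST_2(p\otimes Pq)=T_1\tilde S(p\otimes Pq).$$
Hence $\hat{\hat T}_1=T_1$.

To get $\hat{\hat T}_3=T_3$, apply this to $\mathcal A^{\rm op}$ with the integrals $\phi$ and $\phi S$. Its dual left integral is $\hat\psi$ by (23), and changing the right integral does not affect $\hat T_1$ or $\hat T_4$. Mirror images give $T_2$ and $T_4$.

The comultiplications therefore agree too. This proves (e) and completes the proof of the theorem. ∎

## 7. Flatness does not make the pairings injective

This section is not used in the proof. It shows that (N) for the dual cannot be added to the theorem under flatness alone. The modules used are of a kind familiar from almost ring theory [GR].

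**A graded Hopf algebra.** Let $E=\mathbb F_2^2\otimes\mathbb F_2^2$. Let $H$ be the tensor product of the group algebra and the function algebra of $\mathbb F_2^2$. Give $u\otimes\delta_v$ the degree $u\otimes v\in E$. All Hopf operations and the normalised integral $h$ respect this grading. The degrees that occur are exactly the tensors of rank at most one.

Since $H\cong\mathbb C[\mathbb F_2^4]$, the antipode is the identity and $H'=\ker h$ is a graded subcoalgebra. The form $h(gg')$ is non-degenerate, and the decomposition $H=\mathbb C1\oplus\bigoplus_\alpha H'_\alpha$ is orthogonal for it.

**Flat modules.** Choose a subgroup $\Gamma\cong\mathbb Z^4$ of $\mathbb R$ and identify $\Gamma/2\Gamma$ with $E$. Every coset is dense. Choose $\tau>0$ in a coset $\alpha_1+\alpha_2$ of rank two, where $\alpha_1,\alpha_2$ have rank one.

Let $W$ be the algebra spanned by the monomials $t^r$, $0\le r\in\Gamma$, modulo those with $r>\tau$. Let $k$ be the subalgebra with exponents in $2\Gamma$. Let $P_\alpha$ be the span of the $t^r$ with $0<r\in\alpha$.

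The maps $t^s:k\to P_\alpha$ exhibit $P_\alpha$ as a direct limit of copies of $k$, as $s\in\alpha$ decreases to $0$. Indeed, if $r+s>\tau$, then $r+s-s'>\tau$ for all small $s'$. So $P_\alpha$ is flat, and multiplication $P_\alpha\otimes_kP_{\alpha'}\to P_{\alpha+\alpha'}$ is bijective.

**The example.** Put
$$A=(k\otimes1)\oplus\bigoplus_\alpha P_\alpha\otimes H'_\alpha\ \subseteq\ W\otimes H .$$
By the preceding paragraph, $A$ is flat over $k$, its tensor powers embed in $W\otimes H^{\otimes n}$, and the Hopf operations restrict to $A$. So $A$ is a unital Hopf $k$-algebra, and hence a flat regular multiplier Hopf algebroid with $B=C=k$.

The map $\Phi=\iota\otimes h:A\to k$ is onto and two-sided invariant. Since $H$ has no component of rank two, every exponent occurring in $A$ is strictly less than $\tau$. By density of the cosets, the form $\Phi(ab)$ is therefore non-degenerate.

Let $\mu$ take the value $1$ on every non-zero monomial of $k$. It is faithful, because multiplying a non-zero element by a suitable monomial leaves only its lowest term. Thus $\phi=\psi=\mu\Phi$ make $A$ measured.

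Now choose positive $r_i\in\alpha_i$ with $r_1+r_2=\tau$, and non-zero $g_i\in H'_{\alpha_i}$. Put $q=t^{r_1}\otimes g_1$ and $p=t^{r_2}\otimes g_2$. Then $q\otimes p\neq0$ in $A\otimes_kA$, because its image is $t^\tau\otimes g_1\otimes g_2$. On the other hand,
$$\Phi(bq)p\in P_{\alpha_1}t^\tau\otimes g_2=0\quad\text{for all }b .$$
So $J(q\otimes p)$ is a non-zero element of $K$. ∎

## References

- **[BS]** G. Böhm, K. Szlachányi, *Hopf algebroids with bijective antipodes: axioms, integrals and duals*, J. Algebra 274 (2004).
- **[GR]** O. Gabber, L. Ramero, *Almost Ring Theory*, Lecture Notes in Math. 1800, Springer, 2003.
- **[KS]** L. Kadison, K. Szlachányi, *Bialgebroid actions on depth two extensions and duality*, Adv. Math. 179 (2003).
- **[Sch]** P. Schauenburg, *Duals and doubles of quantum groupoids*, Contemp. Math. 267 (2000), 273–299.
- **[T14]** T. Timmermann, *Regular multiplier Hopf algebroids II. Integration on and duality of algebraic quantum groupoids*, arXiv:1403.5282.
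- **[T16]** T. Timmermann, *Integration on algebraic quantum groupoids*, Internat. J. Math. 27 (2016); arXiv:1507.00660.
- **[T17]** T. Timmermann, *On duality of algebraic quantum groupoids*, Adv. Math. 309 (2017), 692–746.
- **[TVD]** T. Timmermann, A. Van Daele, *Multiplier Hopf algebroids: basic theory and examples*, Comm. Algebra 46 (2018); arXiv:1307.0769.
- **[TVW]** T. Timmermann, A. Van Daele, S. Wang, *Pairing and duality of algebraic quantum groupoids*, arXiv:1910.09897.
- **[VD98]** A. Van Daele, *An algebraic framework for group duality*, Adv. Math. 140 (1998), 323–366.
- **[VD23]** A. Van Daele, *Algebraic quantum groups and duality I*, arXiv:2304.13448.
- **[VW]** A. Van Daele, S. Wang, *Weak multiplier Hopf algebras III. Integrals and duality*, arXiv:1701.04951.
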